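\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\renewcommand{\H}{\mathbb H}
\newcommand{\Lev}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}

\title{An elementary proof of the coverage bound for simultaneous
inference in fixed design Berkson regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Berkson regression each response is generated at a random perturbation of the
intended design point. Proksch, Bissantz and Holzmann stated a finite sample
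bound on the coverage error of uniform confidence bands in this model. We give a
self-contained proof that uses no strong approximation, no entropy bound and no
quoted anti-concentration inequality. It rests on a Gaussian interpolation whose
velocity is estimated by Bayes' formula in one dimension. The bound as originally
stated is false, as we show by an example. We prove it with an additional term
$h\ln n$, where $h$ is the bandwidth, and we prove it without this term when the
Gaussian multipliers are weighted by the standard deviations of the responses.
\end{abstract}

\section{Introduction}\label{sec:intro}

An experimenter who sets a covariate to a value $w$ may in fact obtain $w+\Delta$,
with an unobserved error $\Delta$. The response is then
\[
Y=g(w+\Delta)+\epsilon ,
\]
which is the model of \citet{Be}. Its mean is a convolution of $g$, so estimating
$g$ is a deconvolution problem. \citet{PBH}, henceforth PBH, construct uniform
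confidence bands for $g$ from the quantiles of the supremum of a Gaussian process.
Their main result, Theorem~1 of the arXiv version, bounds the coverage error. Its
proof combines Sakhanenko's strong approximation, the anti-concentration theorem
of \citet{CCK}, Dudley's entropy integral, Borell's inequality and a further tail
bound for Gaussian suprema.

In this paper we prove the result without any of these tools. The main observation
is that the estimator depends on the errors, up to a negligible remainder, only
through a projection with small diagonal entries. Once a little Gaussian noise is
added, this projection reveals very little about any single error. The conditional
mean of that error is then almost linear, as it would be for a Gaussian error.
Hence the errors can be deformed into Gaussian ones while the law of the supremum
hardly moves. Anti-concentration follows from one integration by parts, and the
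maximal inequality from Jensen's inequality.

One correction is unavoidable. PBH omit the cost of treating the variance function
as locally constant, and their bound fails without it
(Proposition~\ref{prop:example}). We add the term $h\ln n$, which tends to zero
under their assumptions, and keep or improve all their other terms.

Uniform bands based on strong approximation go back to \citet{BR}; for classical
measurement errors see \citet{KS}. Recently \citet{CCKK}, and Lopes and Masini in
independent work reported there, obtained nearly optimal Gaussian approximations
over rectangles for arbitrary covariances. These much more general theorems offer
another route to the result, but their proofs need delicate derivative estimates
for smoothed indicators. Like our argument, that of \citet{CCKK} begins by adding
a small Gaussian component.

Several of our ingredients have known precedents. Bounding a transport distance by
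the velocity of the Ornstein--Uhlenbeck flow is due to \citet{OV}. \citet{Bo} and
\citet{FK} estimate this velocity through conditional expectations, and \citet{LA}
move a threshold along the flow in one dimension. The expansion of a posterior
mean under heavy noise is standard in information theory \citep{GSV}.
Lemma~\ref{le:anti} is a variant of the inequality of \citet{CCK}, proved in the
spirit of the bounds on Gaussian surface area of \citet{Ba} and \citet{Na}.
Ordering the cells in our treatment of the bias resembles the use of ordered
standard deviations by \citet{DZ}. What we add is the coordinatewise conditioning
in Lemma~\ref{le:flow}, its application to kernel estimators, and the correction.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:theory} states the
results. Four lemmas are collected in Section~\ref{sec:aux}. The theorem is proved
in Section~\ref{sec:proof}, the lemmas in Section~\ref{sec:auxproofs}, and the
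counterexample in the Appendix. We fix an interval $[a,b]$ with $a<b$ and write
$\|f\|_S=\sup_S|f|$ and $\|f\|=\|f\|_{[a,b]}$. The norms of $L^p(\R)$ and of
$\ell^p$ are $\|\cdot\|_p$ and $|\cdot|_p$. We put $\langle t\rangle=(1+t^2)^{1/2}$
and $\Phi_f(t)=\int e^{itw}f(w)\,dw$. Positive constants $c,C$ may change from
line to line and do not depend on $n$, $x$ or the level $\alpha$.

\section{The Berkson model with fixed design}\label{sec:model}

We observe
\[
Y_j=g(w_j+\Delta_j)+\epsilon_j,\qquad w_j=\frac{j}{na_n},\qquad j=-n,\dots,n,
\]
where $a_n\to0$ and $na_n\to\infty$. The sequences $(\Delta_j)$ and $(\epsilon_j)$
are centered, i.i.d.\ and independent of each other. The density $f_\Delta$ of
$\Delta_1$ is known, $\Var\epsilon_1=\sigma^2>0$, and $\E|\epsilon_1|^M<\infty$ for
some $M>2$. Put
\[
\gamma(w)=\E g(w+\Delta_1),\qquad \nu^2(w)=\sigma^2+\Var g(w+\Delta_1),\qquad
\eta_j=Y_j-\gamma(w_j).
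\]
The $\eta_j$ are independent and centered, with variances $\nu^2(w_j)$, and
$\Phi_\gamma(t)=\Phi_g(t)\Phi_{f_\Delta}(-t)$. For a real kernel $k$ and a bandwidth
$h=h_n$, the estimator of PBH is\footnote{This is their Fourier definition of the
estimator. Their kernel formula has $e^{-itu}$, which is the same for symmetric
$f_\Delta$. The sign plays no role in part~1 of Theorem~\ref{thm}.}
\[
\hat g_n(x;h)=\frac1{na_nh}\sum_{j=-n}^nY_j\,K\Big(\frac{w_j-x}h;h\Big),\qquad
K(u;h)=\frac1{2\pi}\int e^{itu}\frac{\Phi_k(t)}{\Phi_{f_\Delta}(-t/h)}\,dt .
\]

\section{Theory}\label{sec:theory}

We work under the assumptions of PBH, leaving out some conditions that we do not
need.

\begin{assumption}\label{as:g}
(i) $\|\langle\cdot\rangle^m\Phi_g\|_2<\infty$ for some $m>5/2$.
(ii) $f_\Delta\in L^2(\R)$.
(iii) $\|\langle\cdot\rangle^s\gamma\|_2<\infty$ for some $s>1/2$.
\end{assumption}

\begin{assumption}\label{as:k}
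$\Phi_k\in C^2(\R)$ is even and $|\Phi_k|\le1$. It equals $1$ on $[-D,D]$ for some
$D\in(0,1)$ and vanishes outside $[-1,1]$.
\end{assumption}

\begin{assumption}\label{as:f}
For some $\beta>0$ and all $t\in\R$,
\[
c\langle t\rangle^{-\beta}\le|\Phi_{f_\Delta}(t)|\le C\langle t\rangle^{-\beta},
\qquad |\Phi_{f_\Delta}'(t)|\le C\langle t\rangle^{-\beta-1}.
\]
\end{assumption}

\begin{assumption}\label{as:h}
(i) $\dfrac{n^{2/M}\ln n}{na_nh}+\dfrac h{a_n}+h\ln^2n+a_n\ln n
+\dfrac1{na_nh^{1+2\beta}}\to0$.

\noindent(ii) $r_{n,2}:=\sqrt{na_nh^{2m+2\beta}}+\sqrt{na_n^{2s+1}h^2}
+1/\sqrt{na_nh^2}=o(1/\sqrt{\ln n})$.
\end{assumption}

\subsection{Simultaneous inference}

Write
\[
N=na_nh,\qquad L=\ln n,\qquad \lambda=\frac{n^{2/M}}{\sqrt N},\qquad
k_j(x)=\frac{h^\beta}{\sqrt N}\,K\Big(\frac{w_j-x}h;h\Big).
\]
Let $\hat\nu>0$ be an estimator of $\nu$, and let the $Z_j$ be independent standard
normal variables, independent of the data. Define
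\[
\D_n=\frac{\sqrt Nh^\beta}{\hat\nu}\,(\hat g_n-\E\hat g_n),\qquad
\G_n=\sum_{j=-n}^nk_jZ_j,\qquad
\G_n^\nu=\frac1\nu\sum_{j=-n}^n\nu(w_j)k_jZ_j .
\]
We denote the $\alpha$-quantile of a random variable $U$ by $q_U(\alpha)$.

\begin{theorem}\label{thm}
Let Assumptions \ref{as:g}(i),(ii), \ref{as:k}, \ref{as:f} and \ref{as:h}(i) hold,
and put $\pi_n=\P(\|1/\hat\nu-1/\nu\|>\lambda)$.
\begin{enumerate}
\item For all $n\ge2$ and all $\alpha\in(0,1)$,
\begin{align}
\big|\P\big(\|\D_n\|\le q_{\|\G_n^\nu\|}(\alpha)\big)-\alpha\big|
&\le\pi_n+C\lambda\ln n,\label{eq:weighted}\\
\big|\P\big(\|\D_n\|\le q_{\|\G_n\|}(\alpha)\big)-\alpha\big|
&\le\pi_n+C\lambda\ln n+Ch\ln n.\label{eq:plain}
\end{align}
\item If Assumptions \ref{as:g}(iii) and \ref{as:h}(ii) also hold, then
$\E\hat g_n$ may be replaced by $g$ in $\D_n$, at the price of adding $Cr_{n,2}$ to
both bounds.
\end{enumerate}
\end{theorem}

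PBH state that the left side of \eqref{eq:plain} is at most
\[
r_{n,1}=\pi_n+C\big(n^{-1}+\lambda\ln^{3/2}n\big)
\]
for all $\alpha$, with an additional term of order $r_{n,2}$ in part~2.
Theorem~\ref{thm} gives this bound for $\G_n^\nu$ in all cases, and for $\G_n$
whenever $na_nh^3\le Cn^{4/M}\ln n$. Since $h\ln n\to0$, it also shows that their
bands have the correct asymptotic level whenever $r_{n,1}\to0$. For $\G_n$ the
stated bound does not hold in general.

\begin{proposition}\label{prop:example}
There is a model satisfying all assumptions of PBH, with $h=n^{-1/10}$ and
$\pi_n=0$, in which $r_{n,1}+r_{n,2}=O(n^{-3/8}\ln^{3/2}n)$, while for large $n$
\[
\sup_{0<\alpha<1}\big|\P\big(\|\D_n\|\le q_{\|\G_n\|}(\alpha)\big)-\alpha\big|
\ge\frac{c\,h^2}{\ln n}=\frac{c\,n^{-1/5}}{\ln n}.
\]
This holds for both centerings of $\D_n$.
\end{proposition}

\begin{remark}
The error in PBH occurs in the estimate of their term $R_{n,3}$. The variance of
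$\sum_j(\nu(w_j)-\nu(x))k_j(x)Z_j$ is taken there to be of order $h^2/N$, but it
can be of order $h^2$. We do not claim that $h\ln n$ is the smallest possible
correction.
\end{remark}

\begin{remark}
PBH list Assumption~\ref{as:g} only in part~2, but their proof of part~1 invokes it
through their Lemmas~2 and~3. In part~1 we use only that $g$ and $g'$ are bounded
and that $f_\Delta\in L^2$. We have written Assumption~\ref{as:g}(iii) in the form
in which they apply it.
\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}

From now on $n$ is large, and the assumptions of part~1 are in force. In particular
$N\to\infty$, $N\le n$ and $h\ge1/n$. Proofs are given in
Section~\ref{sec:auxproofs}.

\subsection{Properties of the variance function and the kernel}

Put $\kappa=h^\beta K(\cdot;h)$ and $u_j=(w_j-x)/h$, so that
$k_j(x)=N^{-1/2}\kappa(u_j)$. For $x\in[a,b]$ the $u_j$ form a grid of mesh $1/N$
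whose range contains $[-u_*,u_*]$, where $u_*=1/(2a_nh)$. For every absolutely
continuous $\phi$,
\begin{equation}\label{eq:riemann}
\Big|\frac1N\sum_{j=j_1}^{j_2}\phi(u_j)-\int_{u_{j_1}}^{u_{j_2}+1/N}\phi\Big|
\le\frac{\|\phi'\|_1}N .
\end{equation}

\begin{lemma}\label{le:kernel}
\begin{itemize}
\item[(i)] The functions $\gamma,\gamma',\nu,\nu'$ are bounded, $\nu\ge\sigma$, and
$\E|\eta_j|^M\le C$.
\item[(ii)] For every integer $r\ge0$,
$\|\langle\cdot\rangle\kappa^{(r)}\|_2+\|\kappa^{(r)}\|_1+\|\kappa^{(r)}\|_\infty\le C_r$.
\item[(iii)] On $[a,b]$,
\[
\sum_j|k_j|\le C\sqrt N,\qquad \sum_jk_j^2\ge c,\qquad
\sum_j\langle u_j\rangle^2\big(k_j^2+h^2k_j'^2\big)\le C.
\]
\end{itemize}
\end{lemma}

\subsection{Maxima of Gaussian processes}

Divide $[a,b]$ into $J\le Cn$ closed intervals with lengths in $[h/2,h]$, which we
call \emph{cells}. For a cell $I$ and $f\in C^1(I)$,
\begin{equation}\label{eq:cell}
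\|f\|_I^2\le\frac1{|I|}\int_If^2+\int_I2|ff'|
\le\frac1{|I|}\int_I\big(2f^2+h^2f'^2\big).
\end{equation}
In the next two lemmas $\A=\sum_jc_jZ_j$ with $c_j\in C^1[a,b]$, and $S$ is a union
of $p\ge1$ cells.

\begin{lemma}\label{le:max}
If $\sum_j(c_j^2+h^2c_j'^2)\le\varsigma^2$ on $[a,b]$, then
$\E\exp(\|\A\|_S^2/(16\varsigma^2))\le2p$. Consequently
$\E\|\A\|_S^2\le16\varsigma^2\ln(2p)$ and $\P(\|\A\|>6\varsigma\sqrt L)\le C/n$.
\end{lemma}

\begin{lemma}\label{le:anti}
If $\sum_jc_j^2\ge c_0>0$ on $S$, then $T=\|\A\|_S$ satisfies
\[
\P(q\le T\le q+\delta)\le\frac\delta{c_0}\,\E\big[T\,\mathbf 1\{T\ge q\}\big]
\qquad(q\in\R,\ \delta>0).
\]
\end{lemma}

\subsection{Gaussian approximation}

The L\'evy distance $\Lev(U,V)$ is the infimum of all $\delta>0$ such that
\[
\P(V\le q-\delta)-\delta\le\P(U\le q)\le\P(V\le q+\delta)+\delta
\quad\text{for all }q.
\]
It is a metric on laws, and $\P(|U-V|>\delta)\le\delta$ implies $\Lev(U,V)\le\delta$.
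The following lemma takes the place of strong approximation.

\begin{lemma}\label{le:flow}
Let $X\in\R^d$ have independent centered coordinates with variance $1$ and
$|X_j|\le\tau$. Let $Z$ be an independent standard normal vector. Let $\Pi$ be an
orthogonal projection with $\max_j\Pi_{jj}\le\mu$, and let $F:\R^d\to\R$ satisfy
\[
F(y)=F(\Pi y),\qquad |F(y)-F(y')|\le\Lambda|y-y'|_\infty .
\]
If $L\ge4$ and $t:=\tau L\sqrt\mu\le1$, then, with an absolute constant $C$,
\[
\Lev\big(F(X+tZ),\,F(\sqrt{1+t^2}\,Z)\big)
\le C\Lambda\tau\mu L^2\ln(3/t)+Cd\mu^{-1}e^{-L^2/8}.
\]
\end{lemma}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We may assume that $n$ is large and $\lambda L\le1$, since otherwise the bounds are
trivial for large $C$. Then $n^{4/M}\le N\le n$, so $M\ge4$. Also
$\lambda\ge n^{-1/2}$. The statistic of interest is
\[
\D_n=\frac\nu{\hat\nu}\,(\T_n+B),\qquad \T_n=\frac1\nu\sum_jk_j\eta_j,
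\]
where $B=0$ in part~1 and $B=\sqrt Nh^\beta(\E\hat g_n-g)/\nu$ in part~2.

\paragraph{Step 1: Gaussian approximation.}
We show that
\begin{equation}\label{eq:step1}
\Lev\big(\|\T_n+B\|,\,\|\G_n^\nu+B\|\big)\le C\lambda .
\end{equation}
To apply Lemma~\ref{le:flow} we truncate the errors and make the weights piecewise
polynomial.

Let $\tau=n^{3/(2M)}$ and $\bar\eta_j=\eta_j\mathbf 1\{|\eta_j|\le\tau\}$. Put
$\bar\nu_j^2=\Var\bar\eta_j$ and $X_j=(\bar\eta_j-\E\bar\eta_j)/\bar\nu_j$. The moment
bound in Lemma~\ref{le:kernel}(i) gives
\[
\P(\eta_j\ne\bar\eta_j\text{ for some }j)\le Cn^{-1/2},\qquad
|\E\bar\eta_j|+|\bar\nu_j-\nu(w_j)|\le C\tau^{2-M}.
\]
Hence $c\le\bar\nu_j\le C$ and $|X_j|\le C\tau$. We also have
$\sqrt N\tau^{2-M}\le\lambda n^{1/M-1/2}\le\lambda n^{-1/4}$.

Let $\ell=\lceil Nn^{-1/(4M)}\rceil$ and $r=\lceil12M\rceil$. Split $\{-n,\dots,n\}$
into blocks of between $\ell$ and $2\ell$ consecutive indices. On each block replace
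$j\mapsto k_j(x)$ by its Taylor polynomial $\tilde k_j(x)$ of degree $r-1$ at the
first index. By Lemma~\ref{le:kernel}(ii),
$\|\tilde k_j-k_j\|\le C(\ell/N)^r\le Cn^{-3}$. Define
\[
v_j=\frac{\bar\nu_j\tilde k_j}\nu,\qquad F(y)=\Big\|\sum_jy_jv_j+B\Big\| .
\]
By Lemma~\ref{le:kernel}(iii), $\sum_j|v_j-\nu(w_j)k_j/\nu|\le C\lambda n^{-1/4}$ on
$[a,b]$, and $F$ is Lipschitz for $|\cdot|_\infty$ with constant $\Lambda=C\sqrt N$.
Outside an event of probability $Cn^{-1/2}\le C\lambda$ we have $\eta_j=\bar\eta_j$
for all $j$, $|Z|_\infty\le n^{1/4}$, and $\|\G_n^\nu\|\le C\sqrt L$. The last bound
comes from Lemmas~\ref{le:kernel} and~\ref{le:max}. In that case
\begin{equation}\label{eq:close}
\Big\|\T_n-\sum_jX_jv_j\Big\|\le C\lambda,\qquad
\Big\|\G_n^\nu-\sum_jZ_jv_j\Big\|\le C\lambda,\qquad
\Big\|\sum_jZ_jv_j\Big\|\le C\sqrt L .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the space of vectors $(\bar\nu_jP(j))_j$,
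where $P$ is a polynomial of degree less than $r$ on each block. This space contains
$(v_j(x))_j$ for every $x$, so $F=F\circ\Pi$. By equivalence of norms, a polynomial of
degree less than $r$ satisfies $\|P'\|_I\le C_r\|P\|_I/|I|$ on any interval $I$. Thus
$|P|$ is at least half its maximum over a block at $c\ell$ or more indices of that
block. Every $y$ in the range of $\Pi$ therefore satisfies $y_j^2\le C|y|_2^2/\ell$.
Taking $y=\Pi e_j$ gives
\[
\Pi_{jj}\le\mu:=Cn^{1/(4M)}/N .
\]

Now apply Lemma~\ref{le:flow} with $d=2n+1$ and with $C\tau$ in place of $\tau$. Here
$t=C\lambda Ln^{-3/(8M)}\le1$ and $\ln(3/t)\le CL$, so
\[
\Lev\big(F(X+tZ),F(\sqrt{1+t^2}\,Z)\big)
\le C\lambda L^3n^{-1/(4M)}+Cn^2e^{-L^2/8}\le C\lambda .
\]
When \eqref{eq:close} holds, these two variables differ from $\|\T_n+B\|$ and
$\|\G_n^\nu+B\|$, respectively, by at most $C\lambda+Ct\sqrt L\le C\lambda$. This
proves \eqref{eq:step1}.

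\paragraph{Step 2: The two Gaussian processes.}
The process $\nu(\G_n^\nu-\G_n)$ has coefficients $(\nu(w_j)-\nu(x))k_j(x)$, and
$|\nu(w_j)-\nu(x)|\le Ch|u_j|$. By Lemma~\ref{le:kernel}, Lemma~\ref{le:max} applies
with $\varsigma=Ch$. So $\|\G_n^\nu-\G_n\|\le Ch\sqrt L$ with probability at least
$1-C/n$. Let $(\H,\delta_n)$ stand for either $(\G_n^\nu,\lambda)$ or
$(\G_n,\lambda+h\sqrt L)$. In both cases
\begin{equation}\label{eq:step2}
\Lev\big(\|\T_n+B\|,\,\|\H+B\|\big)\le C\delta_n .
\end{equation}
Lemmas~\ref{le:max} and~\ref{le:anti} apply to $\H$ with $\varsigma=C$ and $c_0=c$.
For a union $S$ of $p$ cells and all $q,\delta>0$ they give
\begin{align}
\P\big(\big|\|\H\|_S-q\big|\le\delta\big)&\le C\delta\sqrt{\ln(2p)},\label{eq:add}\\
\P\big(q\le\|\H\|\le(1+\delta)q\big)&\le C\delta\,\E\|\H\|^2\le C\delta L.\label{eq:mult}
\end{align}

\paragraph{Step 3: The bias (part 2 only).}
Let $g_h$ have Fourier transform $\Phi_k(h\,\cdot)\Phi_g$, and write
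\[
\nu B=B_0+B_1,\qquad B_0=\sqrt Nh^\beta(\E\hat g_n-g_h),\qquad
B_1=\sqrt Nh^\beta(g_h-g).
\]
For $\phi(u)=\gamma(x+hu)\kappa(u)$ we have
$h^\beta\E\hat g_n(x;h)=N^{-1}\sum_j\phi(u_j)$. Plancherel's theorem gives
$h^\beta g_h(x)=\int\phi$, and Lemma~\ref{le:kernel} gives $\|\phi'\|_1\le C$. If
$|u|>u_*$, then $|x+hu|\ge1/(4a_n)$. By the Cauchy--Schwarz inequality,
Assumption~\ref{as:g}(iii) and Lemma~\ref{le:kernel}(ii),
$\int_{|u|>u_*}|\phi|\le Ch^{-1/2}a_n^s/u_*$. Hence \eqref{eq:riemann} yields
\begin{equation}\label{eq:B0}
\|B_0\|\le CN^{-1/2}+Ca_n\sqrt{na_n^{2s+1}h^2}\le C(\lambda+r_{n,2})/\sqrt L .
\end{equation}

The Fourier transform of $B_1$ vanishes on $[-D/h,D/h]$. Summing \eqref{eq:cell} over
the cells and using Plancherel's theorem, we obtain
\[
\sum_I\|B_1\|_I^2\le CNh^{2\beta-1}\int_{|t|>D/h}(1+h^2t^2)|\Phi_g(t)|^2\,dt
\le Cna_nh^{2m+2\beta}\le Cr_{n,2}^2 .
\]
Rank the cells by decreasing $\|B_1\|_I$, and for $l\ge0$ let $S_l$ be the union of
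those with ranks in $[2^l,2^{l+1})$. Then
$\|B_1/\nu\|_{S_l}\le d_l:=Cr_{n,2}2^{-l/2}$. If exactly one of $\|\H\|$ and
$\|\H+B_1/\nu\|$ exceeds $q$, then $|\|\H\|_{S_l}-q|\le d_l$ for some $l$. So
\eqref{eq:add} gives
\begin{equation}\label{eq:B1}
\sup_q\big|\P(\|\H+B_1/\nu\|\le q)-\P(\|\H\|\le q)\big|
\le C\sum_{l\ge0}d_l\sqrt{l+1}\le Cr_{n,2}.
\end{equation}

\paragraph{Step 4: Conclusion.}
In part~1 read $B_0=B_1=0$ and $r_{n,2}=0$. By \eqref{eq:step2}, the L\'evy distance
between $\|\T_n+B\|$ and $\|\H+B_1/\nu\|$ is at most $C(\delta_n+\|B_0\|)$. Combining
this with \eqref{eq:B1}, \eqref{eq:add} for $S=[a,b]$, and \eqref{eq:B0}, we get
\[
\sup_q\big|\P(\|\T_n+B\|\le q)-\P(\|\H\|\le q)\big|\le C(\delta_n\sqrt L+r_{n,2}).
\]
Outside an event of probability $\pi_n$ we have
$\|\nu/\hat\nu-1\|\le\delta:=C\lambda\le1/2$. Therefore
\[
\P\Big(\|\T_n+B\|\le\frac q{1+\delta}\Big)-\pi_n\le\P(\|\D_n\|\le q)
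\le\P\Big(\|\T_n+B\|\le\frac q{1-\delta}\Big)+\pi_n .
\]
Take $q=q_{\|\H\|}(\alpha)$. By \eqref{eq:mult}, both probabilities
$\P(\|\H\|\le q/(1\pm\delta))$ lie within $C\lambda L$ of $\alpha$. The coverage error
is thus at most $\pi_n+C(\lambda L+\delta_n\sqrt L+r_{n,2})$, which proves both
parts.\qed

\section{Proofs of the auxiliary lemmas}\label{sec:auxproofs}

\begin{proof}[Proof of Lemma \ref{le:kernel}]
(i) By the Cauchy--Schwarz inequality, $\langle\cdot\rangle\Phi_g\in L^1$. Hence $g$
and $g'$ are bounded and continuous. The claims follow from the definitions of
$\gamma$, $\nu$ and $\eta_j$, differentiating under the expectation.

(ii) The function $\kappa^{(r)}$ is the inverse Fourier transform of $(it)^r\chi(t)$,
where $\chi(t)=h^\beta\Phi_k(t)/\Phi_{f_\Delta}(-t/h)$ is supported in $[-1,1]$. Since
$h\langle t/h\rangle=(h^2+t^2)^{1/2}$, Assumption~\ref{as:f} gives $|\chi|\le C$ and
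$|\chi'(t)|\le C(1+|t|^{\beta-1})$. As $f_\Delta\in L^2$ forces $\beta>1/2$, we have
$\|\chi'\|_2\le C$. Plancherel's theorem now bounds the first norm, and the
Cauchy--Schwarz inequality bounds the second. The third is at most $\|\chi\|_1$.

(iii) Apply \eqref{eq:riemann} to $|\kappa|$, $\kappa^2$ and
$\langle\cdot\rangle^2(\kappa^2+\kappa'^2)$. By (ii), these functions and their
derivatives are bounded in $L^1$. For the lower bound note that
$|\chi(t)|\ge c|t|^\beta$ on $[-D,D]$, so that
$\int_{-u_*}^{u_*}\kappa^2\ge\|\kappa\|_2^2-Cu_*^{-2}\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:max}]
A centered normal variable $\xi$ with variance at most $1$ satisfies
$\E e^{\xi^2/4}\le\sqrt2$. For a cell $I$, \eqref{eq:cell} and the inequalities of
Jensen and Cauchy--Schwarz give
\[
\E\exp\Big(\frac{\|\A\|_I^2}{16\varsigma^2}\Big)
\le\frac1{|I|}\int_I\E\exp\Big(\frac{2\A(x)^2+h^2\A'(x)^2}{16\varsigma^2}\Big)\,dx
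\le\sqrt2 .
\]
Sum over the cells of $S$. The two consequences follow from the inequalities of
Jensen and Markov.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:anti}]
As a function of $z=(Z_j)$, $T$ is a nonzero seminorm, so its level sets are Lebesgue
null. Where $T$ is differentiable, $\nabla T=\pm(c_j(x))_j$ for a maximizing point
$x$. Hence $|\nabla T|_2^2\ge c_0$ and $\langle z,\nabla T\rangle=T$ almost everywhere.

Let $\psi(y)=\min\{(y-q)_+,\delta\}$, and let $\varphi$ be the density of $(Z_j)$. On
each line parallel to the $j$th axis, $\partial_jT$ is bounded and nondecreasing,
while $\psi(T)\varphi$ is nonnegative, Lipschitz and rapidly decreasing. Integration
by parts on these lines gives $\int\partial_jT\,\partial_j(\psi(T)\varphi)\le0$.
Summing over $j$, we find
\[
c_0\,\P(q\le T\le q+\delta)\le\E\big[\psi'(T)|\nabla T|_2^2\big]\le\E[\psi(T)T]
\le\delta\,\E\big[T\,\mathbf 1\{T\ge q\}\big].\qedhere
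\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:flow}]
Put $\theta_0=\arctan t$ and $W_\theta=X\cos\theta+Z\sin\theta$. Replace $F$ by
$F(\sqrt{1+t^2}\,\cdot)$ and $\Lambda$ by $\sqrt2\Lambda$. We then have to compare
$F(W_{\theta_0})$ with $F(W_{\pi/2})$. Almost everywhere, $\nabla F$ exists, lies in
the range of $\Pi$, depends only on $\Pi y$, and satisfies $|\nabla F|_1\le\Lambda$.
We discard the coordinates with $\Pi_{jj}=0$, on which $F$ does not depend.

\emph{Conditioning.} Fix $\theta\in(\theta_0,\pi/2)$ and set
\[
\omega_j=\sqrt{\Pi_{jj}},\qquad \zeta_j=\frac{(\Pi Z)_j}{\omega_j}\sim\mathcal N(0,1),
\qquad \rho_j=\omega_j\cot\theta\le\frac1{\tau L},\qquad V_j=\zeta_j+\rho_jX_j .
\]
Since $\nabla F$ lies in the range of $\Pi$,
\[
\Big\langle\nabla F,\frac{dW_\theta}{d\theta}\Big\rangle
=\sin\theta\sum_j(\rho_j\zeta_j-X_j)\,\partial_jF .
\]
Splitting off $X_j$ and the component of $Z$ along the unit vector $\Pi e_j/\omega_j$
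shows that
\[
\Pi W_\theta=\sin\theta\;V_j\,\frac{\Pi e_j}{\omega_j}+U_j,
\qquad U_j\text{ independent of }(X_j,\zeta_j).
\]
Thus, when integrated against a bounded function of $\Pi W_\theta$, the factor
$\sin\theta\,(\rho_j\zeta_j-X_j)$ may be replaced by its conditional expectation given
$V_j$, which is
\[
R_j=\sin\theta\,\big(\rho_jV_j-(1+\rho_j^2)\,\E[X_j\mid V_j]\big).
\]

\emph{The size of $R_j$.} Bayes' formula reads
\[
\E[X_j\mid V_j=v]=\frac{\E[X_je^Q]}{\E e^Q},\qquad
Q=\rho_jvX_j-\tfrac12\rho_j^2X_j^2 .
\]
If $|v|\le L-1$, then $|Q|\le\rho_jL|X_j|\le1$. Expanding $e^Q=1+Q+O(Q^2)$ and using
$\E X_j=0$, $\E X_j^2=1$ and $\E|X_j|^3\le\tau$, we get
\[
\E e^Q=1+O(\rho_j^2L^2),\qquad \E[X_je^Q]=\rho_jv+O(\tau\rho_j^2L^2).
\]
As $\E e^Q\ge1/e$, $\rho_j|v|\le1$ and $\tau\ge1$, the quotient is
$\rho_jv+O(\tau\rho_j^2L^2)$. The linear terms in $R_j$ therefore cancel. Since
$|V_j|\le|\zeta_j|+1$, there is an absolute constant $C_0\ge1$ such that
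\[
|R_j|\le\varepsilon(\theta):=\frac{C_0\tau\mu L^2}{\sin\theta}
\qquad\text{whenever }|\zeta_j|\le L/2 .
\]
In all cases $|R_j|\le|\zeta_j|+3\tau$. Hence
$\E(|R|_\infty-\varepsilon(\theta))_+\le Cd\tau e^{-L^2/8}$.

\emph{Moving the threshold.} Let
$\Gamma(\theta)=\Lambda\int_{\theta_0}^\theta\varepsilon$ and $\delta=\Gamma(\pi/2)$.
Since $\int_{\theta_0}^{\pi/2}d\theta/\sin\theta=\ln\cot(\theta_0/2)$, we have
\[
\Lambda\tau\mu\le\delta\le C_0\Lambda\tau\mu L^2\ln(3/t).
\]
Fix $q$, and let $\psi$ be a smooth function that rises from $0$ on $(-\infty,q]$ to
$1$ on $[q+\delta,\infty)$, with $0\le\psi'\le2/\delta$. Put
$\Psi(\theta)=\E\psi(F(W_\theta)+\Gamma(\theta))$. As $F$ is Lipschitz and $W_\theta$
has a density, we may differentiate under the expectation. The two preceding
paragraphs give
\begin{align*}
\Psi'(\theta)&=\E\Big[\psi'\big(F(W_\theta)+\Gamma(\theta)\big)
\big(\langle\nabla F(W_\theta),R\rangle+\Lambda\varepsilon(\theta)\big)\Big]\\
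&\ge-\frac{2\Lambda}\delta\,\E\big(|R|_\infty-\varepsilon(\theta)\big)_+
\ge-Cd\mu^{-1}e^{-L^2/8}.
\end{align*}
Integrating from $\theta_0$ to $\pi/2$, we obtain
\[
\P\big(F(W_{\theta_0})\ge q+\delta\big)
\le\P\big(F(W_{\pi/2})>q-\delta\big)+Cd\mu^{-1}e^{-L^2/8}.
\]
The same inequality for $-F$ completes the proof.
\end{proof}

\appendix
\section{Appendix: Proof of Proposition \ref{prop:example}}

Nothing above depends on this section. Take $[a,b]=[0,1/4]$, standard normal
$\epsilon_j$, a $C^\infty$ function $\Phi_k$ as in Assumption~\ref{as:k}, and
\[
f_\Delta(x)=\tfrac32(1-|x|)_+^2,\qquad \Phi_{f_\Delta}(t)=\frac{6(t-\sin t)}{t^3}.
\]
This density is bounded and continuous, and Assumption~\ref{as:f} holds with
$\beta=2$. Let $g\ne0$ be smooth and supported in $[3/2,7/4]$. Then $\nu=1$ on $[a,b]$
and $\nu^2\ge1+c$ on $[7/8,11/8]$. Choose
\[
\hat\nu\equiv1,\quad M=40,\quad m=10,\quad s=20,\quad h=n^{-1/10},\quad a_n=n^{-1/20}.
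\]
All assumptions hold, with $\pi_n=0$, $N=n^{17/20}$, $\lambda=n^{-3/8}$ and
$r_{n,2}=O(n^{-3/8})$.

The distribution functions of $\|\G_n\|$ and $\|\G_n^\nu\|$ are continuous and strictly
increasing on $(0,\infty)$. By Theorem~\ref{thm}, the Kolmogorov distance between
$\|\D_n\|$ and $\|\G_n^\nu\|$ is $O(n^{-3/8}L)$ for both centerings. So it suffices to
show that the Kolmogorov distance $\mathcal K$ between $\|\G_n^\nu\|$ and $\|\G_n\|$ is
at least $ch^2/L$.

On $[a,b]$ the process $\G_n^\nu$ has the law of $\G_n+\mathbb V$, where
$\mathbb V=\sum_j(\nu^2(w_j)-1)^{1/2}k_jZ_j'$ and $(Z_j')$ is an independent copy of
$(Z_j)$. Evaluating at the smallest maximizer of $|\G_n|$ gives
\begin{equation}\label{eq:moment}
\E\|\G_n^\nu\|^2\ge\E\|\G_n\|^2+\min_{x\in[a,b]}\Var\mathbb V(x).
\end{equation}

We now bound this variance from below. Since $6/\Phi_{f_\Delta}(t)=t^2+t\sin t+O(1)$ on
$\R$, we have $6\chi(t)=\Phi_k(t)(t^2+ht\sin(t/h))+O(h^2)$ on $[-1,1]$. Hence
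\[
\kappa(u)=\kappa_0(u)+h\kappa_1(u+1/h)-h\kappa_1(u-1/h)+e_h(u),\qquad
\|e_h\|_2=O(h^2),
\]
with fixed Schwartz functions $\kappa_0$ and $\kappa_1\ne0$. On the window
$|u-1/h|\le1/(16h)$ the third term dominates in $L^2$, so the integral of $\kappa^2$ over
this window is at least $ch^2$. If $x\in[a,b]$ and $u_j$ lies within distance $1/(8h)$
of $1/h$, then $w_j\in[7/8,11/8]$. Thus \eqref{eq:riemann} gives
$\Var\mathbb V(x)\ge ch^2-C/N\ge ch^2$ for large $n$.

Finally, write $\E U^2=\int_0^\infty2q\,\P(U>q)\,dq$ and split the integral at
$q=C\sqrt L$. Bounding the tail by Lemma~\ref{le:max}, we get
\[
\E\|\G_n^\nu\|^2-\E\|\G_n\|^2\le CL\,\mathcal K+C/n .
\]
Together with \eqref{eq:moment}, this gives $\mathcal K\ge ch^2/L$.\qed

\begin{thebibliography}{99}
\bibitem[Ball(1993)]{Ba} Ball, K. (1993). The reverse isoperimetric problem for
Gaussian measure. \emph{Discrete Comput. Geom.} 10, 411--420.
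\bibitem[Berkson(1950)]{Be} Berkson, J. (1950). Are there two regressions?
\emph{J. Amer. Statist. Assoc.} 45, 164--180.
\bibitem[Bickel and Rosenblatt(1973)]{BR} Bickel, P. J. and Rosenblatt, M. (1973).
On some global measures of the deviations of density function estimates.
\emph{Ann. Statist.} 1, 1071--1095.
\bibitem[Bonis(2020)]{Bo} Bonis, T. (2020). Stein's method for normal approximation
in Wasserstein distances with application to the multivariate central limit theorem.
\emph{Probab. Theory Related Fields} 178, 827--860.
\bibitem[Chernozhukov et al.(2014)]{CCK} Chernozhukov, V., Chetverikov, D. and
Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands.
\emph{Ann. Statist.} 42, 1787--1818.
\bibitem[Chernozhukov et al.(2026)]{CCKK} Chernozhukov, V., Chetverikov, D., Kato, K.
and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles
without covariance restrictions. arXiv:2611.21474.
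\bibitem[Deng and Zhang(2020)]{DZ} Deng, H. and Zhang, C.-H. (2020). Beyond Gaussian
approximation: bootstrap for maxima of sums of independent random vectors.
\emph{Ann. Statist.} 48, 3643--3671.
\bibitem[Fang and Koike(2022)]{FK} Fang, X. and Koike, Y. (2022). Sharp
high-dimensional central limit theorems for log-concave distributions.
arXiv:2207.14536.
\bibitem[Guo et al.(2005)]{GSV} Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual
information and minimum mean-square error in Gaussian channels.
\emph{IEEE Trans. Inform. Theory} 51, 1261--1282.
\bibitem[Kato and Sasaki(2019)]{KS} Kato, K. and Sasaki, Y. (2019). Uniform confidence
bands for nonparametric errors-in-variables regression.
\emph{J. Econometrics} 213, 516--555.
\bibitem[Laha and Austern(2026)]{LA} Laha, S. and Austern, M. (2026). A novel transport
divergence with applications to strong coupling inequalities and efficient
concentration inequalities. arXiv:2612.04286.
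\bibitem[Nazarov(2003)]{Na} Nazarov, F. (2003). On the maximal perimeter of a convex
set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of
Functional Analysis}, Lecture Notes in Math. 1807, 169--187.
\bibitem[Otto and Villani(2000)]{OV} Otto, F. and Villani, C. (2000). Generalization of
an inequality by Talagrand and links with the logarithmic Sobolev inequality.
\emph{J. Funct. Anal.} 173, 361--400.
\bibitem[Proksch et al.(2020)]{PBH} Proksch, K., Bissantz, N. and Holzmann, H. (2020).
Simultaneous inference for Berkson errors-in-variables regression under fixed design.
arXiv:2009.00936.
\end{thebibliography}

\end{document}
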